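# Quantum diffusion to all orders in the Anderson model with free random variables

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Anderson model with free random variables, introduced by Neu and Speicher, realizes the coherent-potential approximation (CPA) exactly. We determine its full diffusive limit. The site energies may have any law other than a point mass, and no energies are excluded. All correlations of the rescaled position operator converge, for any number of times and in any time order. The limit is a free Brownian motion, and it depends on the disorder only through the density of states and the CPA diffusion matrix. The position becomes Gaussian at each energy, whereas the displacement operator becomes semicircular. The mean square displacement divided by time increases to a finite limit, and the out-of-time-order correlator is found in closed form. For bounded disorder, the position correlations of the model with $n$ randomly rotated orbitals have the same limit up to times of almost $n^{1/2}$.

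**Key-words:** Disordered systems, CPA, quantum diffusion, free Brownian motion.

## I. Introduction

An electron in a disordered metal is expected to diffuse. The standard model for this is Anderson's hamiltonian [1] on $\mathbb Z^d$,

$$H=H_0+H_1,\qquad H_0=\sum_{r,r'}v_{r-r'}|r\rangle\langle r'|,\qquad H_1=\sum_r f_r|r\rangle\langle r|. \tag{1.1}$$

Two classical ways of treating it are the CPA [2] and Wegner's limit of infinitely many orbitals per site [3]. Neu and Speicher [4] united them by taking the $f_r$ to be free instead of independent. They computed the one- and two-particle Green functions (1PG, 2PG) and showed that these solve the CPA equations. They also found a diffusion pole whose form does not depend on the law of the $f_r$. Schulz-Baldes and Bellissard [5, Theorem 16] then proved that the diffusion exponent is at least $1/2$ for compactly supported, absolutely continuous laws, with equality for Wegner's model.

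Diffusion has since been established, on various time scales, for random band matrices [6], for Gaussian orbital models [7] and for the weakly disordered scalar model [8]. These theorems describe the 2PG or the distribution of the position at one time. The loop hierarchy of Yau and Yin [9] also controls long products of resolvents at a conjugate pair of energies.

The 2PG does not determine the diffusive limit, because the position operators $X(t)$ at different times do not commute. It has been proposed that the missing correlations are those of noisy hopping models, which are governed by free probability [10], and there is numerical support for this [11]. For Wigner matrices, observables at distant times are known to become free [12]. To our knowledge, the joint limit of the operators $X(t)$ has not been identified for any static disordered hamiltonian.

We identify it for the model of [4]. Our approach rests on the fact that a product of $N$ resolvents is one entry of a triangular matrix resolvent. This obeys a matrix form of the CPA with an exact conservation law, which can be expanded for all $N$ at once. The results are as follows.

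1. The velocity autocorrelation is nonnegative and integrable for every non-degenerate law (Theorem 1). The lower bound of [5] is therefore always attained.
2. The universality found in [4] for the 2PG holds for Green functions of every order (Theorem 2).
3. The rescaled motion converges to a free Brownian motion, in real time and without an energy cutoff (Theorem 3). This is the main result.
4. For bounded disorder, the limit of the position correlations persists at finite $n$ for times $o(n^{1/2}(\log n)^{-1/4})$ (Theorem 4).

The time range in item 4 is shorter than the best ranges known for the 2PG of Gaussian blocks [7]. It covers, however, arbitrary spectra, all energies and correlations of every order. We make no claim about the scalar Anderson model.

In Sect. II we describe the limit process. Sect. III treats the Green functions and Sect. IV the diffusive limit. Sect. V is concerned with finite $n$. Examples are given in Sect. VI and a summary in Sect. VII.

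## II. Free Brownian motion and non-crossing pairings

### A. The limit process

Fix a real symmetric $d\times d$ matrix $D\ge0$. Let $S(t)=(S_1(t),\dots,S_d(t))$, $t\in\mathbb R$, be a free Brownian motion with $S(0)=0$ and covariance $2D$ per unit time, and let $\varphi$ be its trace. Thus $S$ is jointly semicircular, and increments over disjoint intervals are free. The Itô rule is

$$(k\cdot dS)\,B\,(k'\cdot dS)=2\,(k\cdot Dk')\,\varphi(B)\,dt$$

for adapted $B$. For $k\in\mathbb R^d$ and $t\ge t'$ define $u_k(t,t')$ by

$$d_tu_k=-i\,(k\cdot dS(t))\,u_k-(k\cdot Dk)\,u_k\,dt,\qquad u_k(t',t')=1. \tag{2.1}$$

Put $u_k(t',t)=u_k(t,t')^*$ and $u_k(t)=u_k(t,0)$. These are free unitary Brownian motions [13], all driven by the same $S$. They satisfy $u_k(t,t')u_k(t',t'')=u_k(t,t'')$.

Iterating (2.1) gives, with $\sigma=\operatorname{sgn}(t-t')$,

$$u_k(t,t')=e^{-k\cdot Dk\,|t-t'|}\sum_{\ell\ge0}(-i\sigma)^\ell\int k\cdot dS(\theta_1)\cdots k\cdot dS(\theta_\ell), \tag{2.2}$$

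where $\theta_1,\dots,\theta_\ell$ run monotonically from $t$ to $t'$.

We use two facts about such multiple integrals [14]. The norm of an $\ell$-fold integral is at most $\ell+1$ times its $L^2$ norm. The trace of a product of them is the sum over all non-crossing pairings of the $dS$ with no pair inside one factor, paired times being set equal. By the first fact, the expansions below converge absolutely.

### B. A nonlinear matrix equation

Fix $k_1,\dots,k_N\in\mathbb R^d$ and $\zeta_1,\dots,\zeta_N\in\mathbb C\setminus\mathbb R$, and put $\sigma_j=\operatorname{sgn}\operatorname{Im}\zeta_j$. Let $K_a$ be the diagonal $N\times N$ matrix of the $a$-th components of the $k_j$. Let $Z$ have entries $Z_{jj}=\zeta_j$ and $Z_{j,j+1}=-1$, and zeros elsewhere. For $t_j=t_{j-1}-s_j$ define

$$w_{jl}(s_j,\dots,s_l)=\varphi\big(u_{k_j}(t_{j-1},t_j)\cdots u_{k_l}(t_{l-1},t_l)\big).$$

By stationarity this is independent of $t_{j-1}$. It is continuous and bounded by $1$. Finally, put $c_{jl}=\prod_{\alpha=j}^l(-i\sigma_\alpha)$ and

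$$\mathcal C_{jl}=\Big\{(s_j,\dots,s_l):\ \sigma_\alpha s_\alpha>0\text{ for all }\alpha,\ \ \textstyle\sum_\alpha s_\alpha=0\Big\}.$$

**Proposition 1.** There is exactly one upper triangular matrix $Q$ with $Q_{jj}=\sigma_j$ and

$$Q^2=1,\qquad i[Z,Q]=\sum_{a,b}D_{ab}\,[K_a,QK_bQ]. \tag{2.3}$$

For $j<l$ its entries are

$$Q_{jl}=2i\,c_{jl}\int_{\mathcal C_{jl}}e^{i\zeta\cdot s}\,w_{jl}(s)\,ds_j\cdots ds_{l-1}. \tag{2.4}$$

**Remark.** Eq. (2.3) is a triangular form of Usadel's equation, the saddle-point equation of the nonlinear sigma model [15].

*Proof.* Uniqueness follows by induction on $l-j$. If $\sigma_j=\sigma_l$, then $Q^2=1$ expresses $Q_{jl}$ through entries nearer the diagonal. If $\sigma_j=-\sigma_l$, the second equation does so. Indeed, the coefficient of $Q_{jl}$ in it is

$$i(\zeta_j-\zeta_l)-\sigma_j\,(k_j-k_l)\cdot D(k_j-k_l),$$

whose real part is nonzero.

For existence, define $Q$ by (2.4), and put $\gamma_j=k_j\cdot Dk_j$. Expand $w_{jl}$ in pairings, for $\sigma_\alpha s_\alpha>0$. Either the first factor contributes no $dS$, or its first $dS$ is paired with one in a factor $\alpha>j$. Such a pair separates the pairings inside it from those to its right. With $w_{l+1,l}=1$ we get

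$$\begin{aligned}w_{jl}={}&e^{-\gamma_j|s_j|}w_{j+1,l}-2\sum_{\alpha=j+1}^l\sigma_j\sigma_\alpha\,(k_j\cdot Dk_\alpha)\int|ds'|\,e^{-\gamma_j|s_j-s'|}\\&\times w_{j\alpha}(s',s_{j+1},\dots,s_{\alpha-1},s'')\,w_{\alpha l}(s_\alpha-s'',s_{\alpha+1},\dots,s_l).\end{aligned} \tag{2.5}$$

Here $s''=-(s'+s_{j+1}+\dots+s_{\alpha-1})$. The integral runs over those $s'$ between $0$ and $s_j$ for which $s''$ lies between $0$ and $s_\alpha$.

For real $x$ define the upper triangular matrix

$$\Gamma_{jl}(x)=c_{jl}\int_{\sigma_\alpha s_\alpha>0}e^{i\sum_\alpha(\zeta_\alpha+x)s_\alpha}\,w_{jl}(s)\,ds_j\cdots ds_l .$$

The arguments of $w_{j\alpha}$ in (2.5) sum to zero, so the transform of this factor does not involve $x$. Hence (2.5) becomes

$$(\zeta_j+x+i\sigma_j\gamma_j)\,\Gamma_{jl}=\Gamma_{j+1,l}-i\sum_{\alpha=j+1}^l(k_j\cdot Dk_\alpha)\,Q_{j\alpha}\Gamma_{\alpha l},$$

where $\Gamma_{l+1,l}$ stands for $1$. In matrix form,

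$$\Gamma(x)=(x+A)^{-1},\qquad A=Z+i\sum_{a,b}D_{ab}K_aQK_b .$$

The eigenvalues $\zeta_j+i\sigma_j\gamma_j$ of $A$ are non-real. For $j<l$, the entry $\Gamma_{jl}(x)$ is $O(x^{-2})$. It is the Fourier transform of a continuous function of $\sum_\alpha s_\alpha$, whose value at $0$ is $Q_{jl}/2i$. Fourier inversion, and direct integration on the diagonal, give

$$Q=\frac i\pi\ \mathrm{p.v.}\!\int(x+A)^{-1}dx=(\operatorname{sgn}\operatorname{Im})(A)$$

in the holomorphic functional calculus. Therefore $Q^2=1$ and $[A,Q]=0$. Since $D$ is symmetric, this is (2.3). ∎

## III. Green functions of the free Anderson model

### A. The model

Let the $f_r$ in (1.1) be free and self-adjoint, with common law $P$, in a von Neumann algebra with trace $\tau$. They may be unbounded. Put $\langle B\rangle=\tau(\langle0|B|0\rangle)$ and $v(p)=\sum_rv_re^{-ip\cdot r}$. We write $\int_p$ for the normalized integral over the Brillouin zone. Throughout we assume:

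- **(A1)** $v$ is real, $\sum_r|r|^2|v_r|<\infty$, and the level sets of $v$ have measure zero.
- **(A2)** $P$ is not a point mass.

Every non-constant real $v$ of finite range satisfies (A1).

Let $\mathcal A_0$ and $\mathcal A_1$ be the algebras of bounded functions of the momentum $p$ and of $H_1$. On the von Neumann algebra which they generate, $\langle\cdot\rangle$ is a faithful trace, the trace per unit volume. We use its norms $\|\cdot\|_1$, $\|\cdot\|_2$ and its conditional expectations $\mathbb E_0,\mathbb E_1$ onto $\mathcal A_0,\mathcal A_1$.

The two algebras are free. Theorem 1 of [4] states this for functions of $H_0$, and its proof uses only their translation invariance.

With $X$ the position operator and $B(t)=e^{itH}Be^{-itH}$, define

$$H_k=e^{-ik\cdot X}He^{ik\cdot X}=v(p+k)+H_1,\qquad J=\nabla v(p).$$

Then $X(t)-X=\int_0^tJ(s)\,ds$.

The following lemma is a triangular version of subordination [16]. The factorization in its proof goes back to Haagerup and Lehner [17].

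**Lemma 1.** Let $\mathbf v$ be an upper triangular matrix over $\mathcal A_0$ with self-adjoint diagonal entries. Let $\mathcal Z$ be a complex upper triangular matrix with non-real diagonal entries $z_j$. Put $\mathbf G=(\mathcal Z-\mathbf v-H_1)^{-1}$ and, entrywise, $M=\langle\mathbf G\rangle$. Then there are complex upper triangular matrices $\Omega_0,\Omega_1$ with

$$\mathbb E_0\mathbf G=(\Omega_0-\mathbf v)^{-1},\qquad\mathbb E_1\mathbf G=(\Omega_1-H_1)^{-1},\qquad\Omega_0+\Omega_1-\mathcal Z=M^{-1}. \tag{3.1}$$

*Proof.* First let $H_1$ be bounded, and let $R$ bound the diagonal entries of $\mathbf v+H_1$. For $z_j\notin[-R,R]$, each diagonal entry of $\mathbf G$ has its spectrum in a closed half-plane not containing $0$. Its conditional expectations are therefore invertible.

The first two equations of (3.1) thus define operator-valued analytic functions $\Omega_0,\Omega_1$ of $\mathcal Z$ on a connected domain. It suffices to check, near a large multiple of the identity, that they are complex matrices and obey the third equation.

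There, additivity of the operator-valued $R$-transform [18] provides complex matrices $\Omega_\nu=M^{-1}+R_\nu(M)$ that satisfy the third equation and

$$(\Omega_0-\mathbf v)^{-1}=M+x,\qquad(\Omega_1-H_1)^{-1}=M+y.$$

Here $x$ and $y$ are centered and small compared with $M$. It follows that $\mathbf G^{-1}=(M+x)^{-1}+(M+y)^{-1}-M^{-1}$, that is,

$$\mathbf G=(M+y)\,(M-xM^{-1}y)^{-1}(M+x).$$

The Neumann series writes $\mathbf G$ as $M+x+y$ plus longer alternating words in $x$ and $y$. By freeness, $\mathbb E_0\mathbf G=M+x$ and $\mathbb E_1\mathbf G=M+y$.

If $H_1$ is unbounded, truncate it. The resolvents converge in $L^2$ as the truncation is removed. Along a subsequence, the matrix-valued functions $\mathbb E_\nu\mathbf G$ converge almost everywhere. Their limits are invertible, since the diagonal entries have nonzero imaginary parts. Hence the constant matrices $\Omega_\nu$ converge, and (3.1) passes to the limit. ∎

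### B. One-particle Green function

For $\mathbf v=v(p)$ and $\mathcal Z=z$, write $m(z)$, $\omega(z)$, $\omega_1(z)$ for $M$, $\Omega_0$, $\Omega_1$. Let $G_0$ and $G_1$ be the Cauchy transforms of the law $\mu_0$ of $v(p)$ and of $P$. Then

$$m=G_0(\omega)=G_1(\omega_1),\qquad\omega+\omega_1-z=1/m. \tag{3.2}$$

This is the solution of [4], with coherent potential $z-\omega(z)$. It is unchanged if $H$ is replaced by $H_k$. The function $\omega$ maps $\mathbb C^+$ to itself, and $\omega(iy)/iy\to1$ as $y\to\infty$. Consequently $1/(\omega(z)-x)$ is the Cauchy transform of a probability measure $\kappa_x$ whenever $\operatorname{Im}x\le0$.

To include the band edges we need bounds that are uniform in $z$. Bounds of the first kind below were obtained by Belinschi [19].

**Proposition 2.** There is a constant $C$ such that, for all $z\in\mathbb C^+$,

$$|m(z)|\le C,\qquad\Lambda(z):=\int_p\frac1{|\omega(z)-v(p)|^2}\le\frac C{|\omega(z)+i|^2}. \tag{3.3}$$

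Moreover, $\int\Lambda(E+i\eta)\,dE\le\pi C$ for all $\eta>0$.

*Proof.* Put $Y(x)=1/(\omega_1-x)$, whose mean under $P$ is $m$. Define

$$\theta_0=|m|^2/\Lambda,\qquad\theta_1=|m|^2\Big/\!\int|Y|^2dP.$$

Taking imaginary parts in (3.2) gives $\operatorname{Im}\omega=\theta_0\operatorname{Im}(1/m)$ and $\operatorname{Im}\omega_1=\theta_1\operatorname{Im}(1/m)$. Therefore $\theta_0+\theta_1>1$.

By (A2) there are two sets at distance $a>0$, each of mass at least $\beta>0$. Put $c=\min(1/2,\,a|m|/5)$. We claim that $\operatorname{Var}Y\ge\beta c^2|m|^2$.

Otherwise, by Chebyshev's inequality, each of the two sets contains a point where $|Y-m|\le c|m|$. At these points $|1/Y-1/m|\le2c/|m|$. Their distance is then at most $4c/|m|<a$, a contradiction.

Thus $\theta_1\le(1+\beta c^2)^{-1}$, and so $\theta_0\ge\beta c^2/2$. This means

$$\Lambda\le C_1\max(1,|m|^2).$$

Now split the integral $m=G_0(\omega)$ at $|v-\operatorname{Re}\omega|=\delta$. The Cauchy–Schwarz inequality gives

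$$|m|\le\delta^{-1}+\Big(\Lambda\,\sup_x\mu_0([x-\delta,x+\delta])\Big)^{1/2}.$$

Since $\mu_0$ has no atoms, we can choose $\delta$ so that the last term is at most $\frac12\max(1,|m|)$. Hence $m$ and $\Lambda$ are bounded. For large $|\omega|$ we also have $\Lambda\le4/|\omega|^2$. This proves (3.3).

Finally, $|\omega+i|^{-2}\le-\operatorname{Im}(\omega+i)^{-1}$, and the right side has integral $\pi$ over $E$. ∎

In particular, the density of states $\rho(E)$ exists and is bounded. We call $E$ *regular* if $m,\omega,\omega_1$ have finite nontangential limits at $E$ and $\rho(E)=-\operatorname{Im}m(E)/\pi>0$. By Fatou's theorem, $\rho$-almost every energy is regular.

At a regular energy $\operatorname{Im}\omega>0$, because $-\operatorname{Im}m=\Lambda\operatorname{Im}\omega$ and $\Lambda$ is bounded. The functions $h_\nu(\lambda)=1/G_\nu(\lambda)-\lambda$ map $\mathbb C^+$ into itself, since neither law is a point mass. Thus $\omega_1=E+h_0(\omega)$ also lies in $\mathbb C^+$. We define the CPA diffusion matrix

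$$D_{ab}(E)=\frac1{\pi\rho(E)}\int_p\partial_av\,\partial_bv\,\Big(\operatorname{Im}\frac1{\omega(E)-v(p)}\Big)^2. \tag{3.4}$$

It is positive definite if the hopping vectors span $\mathbb R^d$.

### C. Two-particle Green function and mean square displacement

**Theorem 1.** The matrix $\bar D=\int\rho(E)D(E)\,dE$ is finite. For every $\xi\in\mathbb R^d$ we have $\langle\xi\cdot J(t)\ \xi\cdot J\rangle\ge0$ for all $t$, and

$$\frac1{2t}\Big\langle\big(\xi\cdot(X(t)-X)\big)^2\Big\rangle\ \uparrow\ \xi\cdot\bar D\xi\qquad(t\to\infty). \tag{3.5}$$

*Proof.* Put $J_\xi=\xi\cdot\nabla v$ and $g_j=(\omega(z_j)-v)^{-1}$. Apply Lemma 1 with $\mathcal Z=\operatorname{diag}(z_1,z_2)$, with $v$ on the diagonal of $\mathbf v$, and with $\mathbf v_{12}=J_\xi$. It gives

$$\mathbb E_0\big[(z_1-H)^{-1}J_\xi(z_2-H)^{-1}\big]=g_1(J_\xi-\lambda)g_2$$

for some number $\lambda$. Multiply by $J_\xi$ and integrate over $p$. The term with $\lambda$ is a total derivative and drops out. This is the familiar absence of vertex corrections [2, 5].

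We conclude that the current-current measure is $\int_pJ_\xi^2\,\kappa_{v(p)}\otimes\kappa_{v(p)}$, since the two measures have the same double Cauchy transform. Therefore

$$C_\xi(t):=\langle J_\xi(t)J_\xi\rangle=\int_pJ_\xi(p)^2\,|\hat\kappa_{v(p)}(t)|^2\ge0. \tag{3.6}$$

By Plancherel's theorem, for real $x$,

$$\int_0^\infty e^{-2\eta t}|\hat\kappa_x(t)|^2dt=\frac1\pi\int\Big(\operatorname{Im}\frac1{\omega(E+i\eta)-x}\Big)^2dE .$$

Put $x=v(p)$ and integrate over $p$. The result is bounded uniformly in $\eta$ by Proposition 2. By monotone convergence, $\kappa_{v(p)}$ has a square-integrable density for almost every $p$, and $C_\xi$ is integrable.

These densities are the boundary values of $-\frac1\pi\operatorname{Im}(\omega-v)^{-1}$. They average to $\rho$, so they vanish almost everywhere on $\{\rho=0\}$. Hence $\int_0^\infty C_\xi\,dt=\xi\cdot\bar D\xi$. The left side of (3.5) equals $\int_0^t(1-s/t)\,C_\xi(s)\,ds$, which increases to this value. ∎

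### D. Green functions of arbitrary order

**Theorem 2.** Let $E$ be regular and $N\ge2$. Let $Q$ be the solution of (2.3) with $D=D(E)$. Then

$$\lim_{\epsilon\to0}\ \epsilon^{2(N-1)}\Big\langle\prod_{j=1}^N\frac1{E+\epsilon^2\zeta_j-H_{\epsilon k_j}}\Big\rangle=-i\pi\rho(E)\,Q_{1N}. \tag{3.7}$$

**Remark.** For $N=2$, $\sigma_1=-\sigma_2=1$ and $q=k_1-k_2$, the limit is $2\pi\rho/\big(q\cdot Dq-i(\zeta_1-\zeta_2)\big)$. This is the diffusion pole of [4].

*Proof.* Use Lemma 1 with $\mathcal Z=E+\epsilon^2Z$ and $\mathbf v=\operatorname{diag}(v(p+\epsilon k_j))$. Put $z_j=E+\epsilon^2\zeta_j$. Then

$$\mathbf G_{jl}=\epsilon^{2(l-j)}\prod_{\alpha=j}^l(z_\alpha-H_{\epsilon k_\alpha})^{-1},$$

so the expression under the limit in (3.7) is $M_{1N}$.

*Step 1: compactness.* Estimate the two outer resolvents in $L^2$ and the others in operator norm. For $j<l$ and all real $E$ this gives

$$\|\mathbf G_{jl}\|_1\le C_\zeta\,|\operatorname{Im}m(z_j)\operatorname{Im}m(z_l)|^{1/2}. \tag{3.8}$$

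Thus $M$ is bounded as $\epsilon\to0$.

The functions $g_j=(\omega(z_j)-v(p+\epsilon k_j))^{-1}$ are bounded above and below in modulus, because $E$ is regular. By (3.1), $(\mathbb E_0\mathbf G)_{jl}$ equals $-g_j(\Omega_0)_{jl}g_l$ plus a polynomial in the $g_\alpha$ and in entries of $\Omega_0$ nearer the diagonal. By (3.8) and induction, $\Omega_0$ is bounded.

The diagonal of $M$ stays away from zero, so $\Omega_1$ is bounded as well. Pass to a subsequence along which all three matrices converge.

*Step 2: the form of the limit.* In the limit, (3.1) reads $M=G_0(\Omega_0)=G_1(\Omega_1)$ and $\Omega_0+\Omega_1-E=M^{-1}$. Hence

$$\Omega_0=\psi(\Omega_0),\qquad\psi(\lambda)=E+h_1(E+h_0(\lambda)).$$

The function $\psi$ maps $\mathbb C^+$ to itself and fixes $\omega=\omega(E)$. The map $h_0$ is not a Möbius transformation, since $\mu_0$ has no atoms. So $|\psi'(\omega)|<1$ by the Schwarz–Pick lemma.

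Thus $\omega$ and $\bar\omega$ are simple zeros of $\psi(\lambda)-\lambda$. They are the only possible eigenvalues of $\Omega_0$, so $(\Omega_0-\omega)(\Omega_0-\bar\omega)=0$. Consequently

$$\Omega_0=\operatorname{Re}\omega+i\,(\operatorname{Im}\omega)\,Q,\qquad M=\operatorname{Re}m-i\pi\rho\,Q, \tag{3.9}$$

for an upper triangular $Q$ with $Q^2=1$ and $Q_{jj}=\sigma_j$.

*Step 3: the conservation law.* Return to $\epsilon>0$. The matrix $M=G_1(\Omega_1)$ commutes with $\Omega_1$, so (3.1) gives $[\mathcal Z,M]=[\Omega_0,M]$. Since $\Omega_0-\mathbf v$ commutes with its inverse, we obtain the exact identity

$$\epsilon^2[Z,M]=\int_p\big[\mathbf v,(\Omega_0-\mathbf v)^{-1}\big]. \tag{3.10}$$

Keep $\Omega_0$ fixed and put $g=(\Omega_0-v(p))^{-1}$, which is uniformly bounded. Expand

$$\mathbf v=v+\epsilon\sum_aK_a\partial_av+\frac{\epsilon^2}2\sum_{a,b}K_aK_b\,\partial_a\partial_bv+o(\epsilon^2).$$

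The term of order $0$ in (3.10) vanishes because $v$ is scalar. The term of order $\epsilon$ vanishes because $\int_p\partial_av\,g=0$. At order $\epsilon^2$ we use $\int_p\partial_a\partial_bv\,g=-\int_p\partial_av\,\partial_bv\,g^2$. This leaves

$$[Z,M]=\sum_{a,b}\int_p\partial_av\,\partial_bv\,\Big([K_a,gK_bg]-\tfrac12[K_aK_b,g^2]\Big)+o(1).$$

By (3.9), $g$ tends to $g_{\rm R}+ig_{\rm I}Q$, where $g_{\rm R}+ig_{\rm I}=(\omega-v)^{-1}$. After symmetrization in $a$ and $b$, the commutator $[K_a,QK_b+K_bQ]$ equals $[K_aK_b,Q]$. The terms with $g_{\rm R}g_{\rm I}$ therefore cancel, and

$$-i\pi\rho\,[Z,Q]=-\sum_{a,b}\Big(\int_p\partial_av\,\partial_bv\,g_{\rm I}^2\Big)[K_a,QK_bQ].$$

By (3.4) this is (2.3). Proposition 1 shows that $Q$ does not depend on the subsequence, and (3.9) gives (3.7). ∎

## IV. The diffusive limit

Put $X^\epsilon(t)=\epsilon X(t/\epsilon^2)$ and define

$$\begin{aligned}S^\epsilon(t)&=X^\epsilon(t)-X^\epsilon(0),\\U^\epsilon_k(t)&=e^{-ik\cdot X^\epsilon(t)}e^{ik\cdot X^\epsilon(0)}=e^{itH/\epsilon^2}e^{-itH_{\epsilon k}/\epsilon^2}.\end{aligned}$$

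Let $\varphi_E$ be the trace of Sect. II with $D=D(E)$.

**Theorem 3.** Assume (A1) and (A2). Let $W^\epsilon$ be any finite product of operators $U_k^\epsilon(t)$, $U^\epsilon_k(t)^*$ and $e^{i\xi\cdot S^\epsilon(t)}$, where the real parameters $k,\xi,t$ may vary from factor to factor. Let $W$ be the corresponding product of $u_k(t)$, $u_k(t)^*$ and $e^{i\xi\cdot S(t)}$. Then, for every bounded Borel function $\chi$,

$$\lim_{\epsilon\to0}\langle\chi(H)\,W^\epsilon\rangle=\int\chi(E)\,\varphi_E(W)\,\rho(E)\,dE. \tag{4.1}$$

**Remark.** The theorem covers all correlations of plane waves. With $k_0=0$ and $k_j=q_1+\dots+q_j$, we have

$$\prod_{j=1}^Ne^{-iq_j\cdot X^\epsilon(t_j)}=\Big(\prod_{j=1}^NU^\epsilon_{k_{j-1}}(t_j)^*\,U^\epsilon_{k_j}(t_j)\Big)\,e^{-ik_N\cdot X^\epsilon(0)}, \tag{4.2}$$

and the last factor fixes $|0\rangle$. No ordering of the times is assumed.

*Proof.* We have $|\langle\chi(H)W^\epsilon\rangle|\le\int|\chi|\rho\,dE$, so we may take $\chi\in C_c^\infty$. Duhamel's formula then gives $\|\chi(H_k)-\chi(H)\|\le C|k|$. In Steps 1 and 2, $W^\epsilon$ contains no factor $e^{i\xi\cdot S^\epsilon(t)}$.

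*Step 1: equicontinuity.* Put $U_k^\epsilon(t,t')=U_k^\epsilon(t)U_k^\epsilon(t')^*$. Since $U_0^\epsilon=1$, we can write

$$W^\epsilon=\prod_{j=1}^NU^\epsilon_{k_j}(t_{j-1},t_j),\qquad t_0=t_N=0,\quad N\ge2.$$

The same holds for $W$. With $s_j=t_{j-1}-t_j$, the two sides of (4.1) become the following functions on the hyperplane $\sum_js_j=0$:

$$\Psi^\epsilon(s)=\Big\langle\chi(H)\prod_je^{-is_jH_{\epsilon k_j}/\epsilon^2}\Big\rangle,\qquad\Psi(s)=\int\chi(E)\,w^E_{1N}(s)\,\rho(E)\,dE .$$

Here $w^E$ is the function $w$ of Sect. II B for $D=D(E)$.

On $|0\rangle$, the operator $U^\epsilon_k(t)$ acts as $e^{-ik\cdot X^\epsilon(t)}$, and $S^\epsilon(t)$ acts as $X^\epsilon(t)$. Therefore, by Theorem 1,

$$\|U^\epsilon_k(t)-U^\epsilon_k(t')\|_2^2=\|U^\epsilon_k(t-t')-1\|_2^2\le\|k\cdot S^\epsilon(t-t')\|_2^2\le2|t-t'|\,k\cdot\bar Dk .$$

So the $\Psi^\epsilon$ are uniformly bounded and equicontinuous. It remains to show that every locally uniform subsequential limit equals $\Psi$.

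*Step 2: identification of the limit.* Write each resolvent in $M_{1N}$ as

$$\frac1{E+\epsilon^2\zeta-H}=\frac{-i\sigma}{\epsilon^2}\int_{\sigma s>0}e^{i\zeta s}\,e^{is(E-H)/\epsilon^2}\,ds,\qquad\sigma=\operatorname{sgn}\operatorname{Im}\zeta.$$

Integrate against $\chi(E)$, and substitute $s_N=-\sum_{j<N}s_j+\epsilon^2\theta$. The integral over $E$ produces $\check\chi(\theta)=\int\chi(E)e^{iE\theta}dE$.

The remaining integrand is dominated by $C|\check\chi(\theta)|\exp(-\sum_{j<N}|s_j\operatorname{Im}\zeta_j|)$. Up to an error $o(1)$, we may thus drop $\epsilon^2\theta$ from $e^{i\zeta_Ns_N}$ and from the condition $\sigma_Ns_N>0$. The integral over $\theta$ then gives

$$\int\check\chi(\theta)\,e^{-i\theta H_{\epsilon k_N}}d\theta=2\pi\chi(H_{\epsilon k_N})=2\pi\chi(H)+O(\epsilon).$$

Consequently

$$\int\chi(E)\,M_{1N}\,dE=2\pi c_{1N}\int_{\mathcal C_{1N}}e^{i\zeta\cdot s}\,\Psi^\epsilon(s)\,ds+o(1). \tag{4.3}$$

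By (3.8) and Proposition 2, $M_{1N}$ is bounded uniformly in $E$ and $\epsilon$. At almost every non-regular energy it tends to $0$, again by (3.8). At regular energies, Theorem 2 and (2.4) give its limit. By dominated convergence, the left side of (4.3) tends to

$$2\pi c_{1N}\int_{\mathcal C_{1N}}e^{i\zeta\cdot s}\,\Psi(s)\,ds.$$

Take $\zeta_j=x_j+i\sigma_j$ with arbitrary real $x_j$. By uniqueness of the Fourier transform, each subsequential limit of $\Psi^\epsilon$ equals $\Psi$ on $\mathcal C_{1N}$. As the signs $\sigma_j$ vary, these cones fill a dense subset of the hyperplane. This proves (4.1) for products of the $U^\epsilon$ and their adjoints.

*Step 3: the displacement.* Let $\pi^\epsilon$ be the law of $\xi\cdot X^\epsilon(t)$ in the state $\langle\cdot\rangle$. By Step 2,

$$\int e^{-i\delta x}\,d\pi^\epsilon(x)=\langle U^\epsilon_{\delta\xi}(t)\rangle\longrightarrow\int e^{-\delta^2|t|\,\xi\cdot D(E)\xi}\rho(E)\,dE.$$

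So $\pi^\epsilon$ converges to a mixture $\pi^0$ of Gaussians. By Theorem 1, its second moment converges to that of $\pi^0$. Hence $x^2$ is uniformly integrable as $\epsilon\to0$.

Acting on $|0\rangle$ as in Step 1, we find

$$\big\|\delta^{-1}(U^\epsilon_{\delta\xi}(t)-1)+i\,\xi\cdot S^\epsilon(t)\big\|_2^2=\int\big|\delta^{-1}(e^{-i\delta x}-1)+ix\big|^2d\pi^\epsilon(x).$$

This tends to $0$ when first $\epsilon\to0$ and then $\delta\to0$. By (2.2), the same identity holds for $u$ and $S$, with $\pi^0$ on the right, after integration against $\rho$.

Thus $\xi\cdot S^\epsilon(t)$ is approximated in $L^2$ by the self-adjoint operator

$$y=\frac i{2\delta}\big(U^\epsilon_{\delta\xi}(t)-U^\epsilon_{\delta\xi}(t)^*\big),$$

and likewise for the limit process. We have $\|e^{iy}-e^{iy'}\|_2\le\|y-y'\|_2$ for self-adjoint $y,y'$. For fixed $\delta$, the power series of $e^{iy}$ converges in norm, uniformly in $\epsilon$. Apply Step 2 to its terms, and then let $\delta\to0$. This gives (4.1) in general. ∎

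## V. Finitely many orbitals

Let $f^{(n)}$ be a hermitian $n\times n$ matrix, $n\ge2$, with norm at most $R$ and eigenvalue distribution $P_n$. At the sites of $\mathbb Z^d$, let the $f_r$ be independent Haar-unitary conjugates of $f^{(n)}$. Put $\langle B\rangle_n=\mathbb E\,n^{-1}\operatorname{Tr}\langle0|B|0\rangle$. Let $P$ be supported in $[-R,R]$, and let $d_1$ denote the $L^1$ Wasserstein distance.

**Theorem 4.** Let $W=\prod_{j=1}^Ne^{-is_jH_{k_j}}$ and $T=1+\sum_j|s_j|$. Then

$$|\langle W\rangle_n-\langle W\rangle|\le C\,T^4\,\frac{\log n}{n^2}+T\,d_1(P_n,P), \tag{5.1}$$

where $C$ depends only on $R$. In particular, suppose that $\epsilon=\epsilon_n\to0$ with

$$\epsilon^{-2}=o\big(n^{1/2}(\log n)^{-1/4}\big),\qquad\epsilon^{-2}d_1(P_n,P)\to0.$$

Then (4.1) holds with $\langle\cdot\rangle_n$ on the left, for Schwartz functions $\chi$ and all products of the $U^\epsilon_k(t)$ and their adjoints.

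**Remarks.**

1. If the eigenvalues of $f^{(n)}$ are quantiles of $P$, then $d_1(P_n,P)\le2R/n$. The second condition then follows from the first.
2. For a fixed number of unitaries, estimates of this kind are due to Parraud [20]. We need uniformity in the number of sites. Comparing sizes $n$ and $2n$ is an idea of Collins, Dahlqvist and Kemp [21].

*Proof.* Both expectations are continuous in $v$, and the bound does not involve $v$. We may therefore assume finite range. We first work on a torus with $L^d$ sites and $2n$ orbitals per site. Let $F$ be the normalized trace of $W$, and let $\operatorname{tr}$ be the normalized trace at one site.

*Step 1: interpolation.* Give $SU(2n)$ the metric $2n\operatorname{Tr}(\xi\xi')$ on hermitian generators. Its Ricci curvature is then $1/2$, and its diameter is $O(n)$. Let $b_r(\theta)$ be independent Brownian motions started at $1$ and generated by the Laplacian. Put

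$$f_r=b_r(\theta)\,(f_r'\oplus f_r'')\,b_r(\theta)^*,$$

with independent Haar conjugates $f_r',f_r''$ of $f^{(n)}$. Then $\Phi(\theta)=\mathbb EF$ interpolates between the model with $f^{(n)}$, at $\theta=0$, and the model with $f^{(n)}\oplus f^{(n)}$, at $\theta=\infty$.

The Bakry–Émery theory [22] supplies two facts.

- The law of $b_r(\theta)$ is within Wasserstein distance $Cne^{-\theta/2}$ of Haar measure.
- Functions of the $f_r$ obey a Poincaré inequality with an absolute constant, uniformly in $\theta$ and $L$.

The second fact follows by tensorizing the inequalities for the heat kernel on $SU(2n)$ and for Haar measure on $SU(n)$.

*Step 2: gradient bounds.* Let $\xi$ run over an orthonormal basis of hermitian matrices, each either block-diagonal or block-off-diagonal. Let $\partial_{r,\xi}$ generate the conjugation of $f_r$ by $e^{i\lambda\xi}$. Then $\partial_{r,\xi}H_1=i[\xi\Pi_r,H_1]$, where $\Pi_r$ projects onto site $r$.

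Call $B$ *admissible* if it is a product of propagators $e^{-isH_k}$ of total duration at most $T$ and of at most two factors $H_1$. By Duhamel's formula, for any fixed matrix $Y$,

$$\partial_{r,\xi}\operatorname{Tr}(YB)=\operatorname{Tr}(\xi\,\tilde Y_{rr}),\qquad\|\tilde Y\|\le CT\|Y\|,\qquad\|\tilde Y\|_{\rm HS}\le CT\|Y\|_{\rm HS}.$$

Here $\tilde Y$ does not depend on $r$ or $\xi$. Moreover, $\sum_\xi|\operatorname{Tr}(\xi\tilde Y_{rr})|^2=\|\tilde Y_{rr}\|^2_{\rm HS}/2n$.

Taking $Y=1/(2nL^d)$ gives $|\nabla_rF|\le CT/(nL^d)$. Hence

$$|\Phi(\theta)-\Phi(\infty)|\le CTe^{-\theta/2}. \tag{5.2}$$

Next put $\Theta=1\oplus(-1)$ and take $Y=\Theta\Pi_r/2n$. The Poincaré inequality gives $\operatorname{Var}\operatorname{tr}(\Theta B_{rr})\le CT^2/n^2$. Exchanging the two blocks at all sites preserves the law of the model and reverses the sign of $\Theta$. So the mean of this quantity is zero, and

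$$\mathbb E\,|\operatorname{tr}(\Theta B_{rr})|^2\le CT^2/n^2. \tag{5.3}$$

*Step 3: the derivative of $\Phi$.* Applying Duhamel's formula twice, we get

$$\partial_{r,\xi}^2F=L^{-d}\int\operatorname{tr}(\xi B_{rr}\,\xi B'_{rr})\,d\nu .$$

Here $B,B'$ are admissible. The deterministic measure $\nu$ on their parameters is independent of $r$ and $\xi$, and its total variation is at most $CT^2$.

The law of each $f_r$ is invariant under $U(n)\times U(n)$. Therefore $\mathbb E\,\partial_{r,\xi}^2F=0$ for block-diagonal $\xi$. For matrices $Y,Y'$ at one site,

$$\sum_\xi\operatorname{tr}(\xi Y\xi Y')-2\sum_{\xi\ \text{block-diag.}}\operatorname{tr}(\xi Y\xi Y')=-\operatorname{tr}(\Theta Y)\operatorname{tr}(\Theta Y').$$

Since $\Phi'=\sum_{r,\xi}\mathbb E\,\partial^2_{r,\xi}F$, it follows that

$$\Phi'(\theta)=-L^{-d}\sum_r\int\mathbb E\big[\operatorname{tr}(\Theta B_{rr})\operatorname{tr}(\Theta B'_{rr})\big]\,d\nu.$$

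By (5.3), $|\Phi'|\le CT^4/n^2$. Integrate up to $\theta=4\log n$ and use (5.2). This gives

$$|\Phi(0)-\Phi(\infty)|\le CT^4n^{-2}\log n .$$

*Step 4: conclusion.* Let $L\to\infty$, which is justified term by term in the power series of $W$. Then sum the last bound over the sizes $n,2n,4n,\dots$. By Voiculescu's asymptotic freeness theorem [23], these models converge to the free model with law $P_n$.

Couple $P_n$ and $P$ by their quantile functions. Duhamel's formula in $L^1$ shows that replacing one law by the other changes $\langle W\rangle$ by at most $Td_1(P_n,P)$. This proves (5.1).

For the last assertion, write $\chi(H)$ as a Fourier integral, and apply (5.1) and Theorem 3. ∎

## VI. Discussion of specific correlations and distributions

### 1. Position and displacement

By Theorem 3, as $t\to\infty$, the law of $\xi\cdot X(t)/\sqrt t$ tends to the mixture, with weight $\rho(E)\,dE$, of centered Gaussians of variance $2\,\xi\cdot D(E)\xi$. The law of $\xi\cdot(X(t)-X)/\sqrt t$ in the same state tends to the mixture of *semicircles* with these variances. The two operators agree on $|0\rangle$, but their higher powers do not.

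### 2. Time-ordered correlations

The Itô rule gives

$$\varphi(u_k(t)^*u_{k'}(t))=e^{-(k-k')\cdot D(k-k')\,t},\qquad t\ge0.$$

Let $0=t_0\le t_1\le\dots\le t_N$. The product in (4.2) corresponds to

$$u_{k_1}(t_1,t_2)\cdots u_{k_{N-1}}(t_{N-1},t_N)\,u_{k_N}(t_N,0).$$

The increments on $[t_{N-1},t_N]$ occur in one contiguous block, which is free from the rest. This block can be replaced by its trace. Repeating the argument, with $\bar q_j=q_j+\dots+q_N$, we obtain

$$\Big\langle\prod_je^{-iq_j\cdot X^\epsilon(t_j)}\Big\rangle\longrightarrow\int\exp\Big(-\sum_j(t_j-t_{j-1})\,\bar q_j\cdot D(E)\bar q_j\Big)\rho(E)\,dE.$$

At each energy, these are the correlations of an ordinary Brownian motion.

### 3. Out-of-time-order correlations

By (4.2), the correlator

$$\big\langle e^{-iq\cdot X^\epsilon(t)}\,e^{-iq'\cdot X^\epsilon(0)}\,e^{iq\cdot X^\epsilon(t)}\,e^{iq'\cdot X^\epsilon(0)}\big\rangle$$

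tends to $\int O_E(t)\rho(E)\,dE$, where $O_E(t)=\varphi_E\big(u_q(t)\,u_{q+q'}(t)^*\,u_{q'}(t)\big)$. Put $a=2\,q\cdot D(E)q$ and $b=2\,q'\cdot D(E)q'$. For $t\ge0$ the Itô rule gives $\dot O_E=-aO_E+ae^{-bt}$, with $O_E(0)=1$. Hence

$$O_E(t)=\frac{a\,e^{-bt}-b\,e^{-at}}{a-b}, \tag{6.1}$$

which is read as $(1+at)e^{-at}$ when $a=b$.

Commuting positions would give the value $1$, whereas $O_E(t)<1$ for $a,b,t>0$. Thus positions at different times fail to commute even on the macroscopic scale. No classical process reproduces the full limit.

### 4. Particular laws

For the semicircle law of variance $s^2$ we have $\omega=E-s^2m(E)$, which is Wegner's model.

For the Cauchy law of width $\gamma$ we have $\omega=E+i\gamma$. Then (3.6) gives

$$C_\xi(t)=e^{-2\gamma|t|}\sum_r(\xi\cdot r)^2|v_r|^2,\qquad\xi\cdot\bar D\xi=\frac1{2\gamma}\sum_r(\xi\cdot r)^2|v_r|^2.$$

Binary alloys are covered at every concentration in $(0,1)$ and every nonzero strength, including the split-band regime. The only excluded law is the point mass, for which the motion is ballistic.

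## VII. Summary

The free Anderson model was known to have a universal diffusion pole in its 2PG. We have shown that its whole diffusive limit is universal. The Green functions of every order are determined by the single matrix equation (2.3). In real time, they describe a free Brownian motion whose covariance at energy $E$ is twice the CPA diffusion matrix.

The disorder is static and its law is arbitrary, yet on large scales it acts as free white noise. Time-ordered correlations see only classical diffusion. The law of the displacement operator and the correlator (6.1) reveal the non-commutative limit.

For bounded disorder, the position correlations of the $n$-orbital model have the same limit for times up to almost $n^{1/2}$. Longer times at finite $n$ are not treated here.
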